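\documentclass[11pt]{article}

\usepackage{amsmath,latexsym,amsfonts,amssymb}

\title{\bf A short proof of the formula for the number of ramified coverings of the sphere by the torus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\def\cC{{\cal C}}
\def\symgp{{\mathfrak S}}
\def\rats{{\mathbb Q}}
\def\proof{\noindent{\bf Proof:\quad}}
\def\qed{{\hfill{\large $\Box$}}\medskip}
\def\co#1{\langle #1\rangle_\alpha}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the formula of Goulden, Jackson and Vainshtein for the
number of simple coverings of the sphere by the torus. The same proof allows an arbitrary
ramification type over one point, and yields Hurwitz's formula for the sphere on the way.
A brief further argument gives the polynomial form of these numbers in every genus.
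The method is to write the generating series as a Wronskian, and to obtain from Cramer's rule a
differential equation that can be solved by hand. No characters, moduli spaces, integrable
hierarchies or computer algebra are needed.
\end{abstract}

\section{Introduction}

\subsection{Background and results}
Let $\alpha=(\alpha_1,\ldots,\alpha_m)$ be a partition of $n$, and let $\cC_\alpha$ be the
corresponding conjugacy class of the symmetric group $\symgp_n$. Consider the $n$-fold coverings of
the sphere by a connected surface of genus $g$ that have poles of orders $\alpha_1,\ldots,\alpha_m$,
and whose finite critical values are simple and prescribed. Hurwitz~\cite{H} asked for their number
$\mu_m^{(g)}(\alpha)$, each covering being weighted by the reciprocal of its number of automorphisms.
Following Goulden, Jackson and Vainshtein~\cite{GJV}, we define $f_m^{(g)}(\alpha)$ by
\begin{equation}\label{escale}
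\mu_m^{(g)}(\alpha)=\frac{|\cC_\alpha|}{n!}\,(n+m+2g-2)!
\left(\prod_{j=1}^m\frac{\alpha_j^{\alpha_j}}{(\alpha_j-1)!}\right)f_m^{(g)}(\alpha).
\end{equation}
Hurwitz's answer for the sphere is $f_m^{(0)}(\alpha)=n^{m-3}$. The main theorem of~\cite{GJV}
gives the answer for simple coverings by the torus.

\begin{theorem}\label{Tsimple}
For $n\ge1,$
$$f_n^{(1)}(1^n)=\frac1{24}\left(n^n-n^{n-1}-\sum_{i=2}^n\binom ni(i-2)!\,n^{n-i}\right).$$
\end{theorem}

Our proof is no longer for general $\alpha$, so we establish the following result, which was
conjectured in~\cite{GJV} and first proved by Goulden and Jackson~\cite{GJ} and by Vakil~\cite{V}.
It also contains Theorem~1.2 of~\cite{GJV}, which is the case $m=2$.

\begin{theorem}\label{Ttorus}
Let $e_i$ be the $i$-th elementary symmetric function of $\alpha_1,\ldots,\alpha_m$. For $m\ge1,$
$$f_m^{(1)}(\alpha)=\frac1{24}\left(n^m-n^{m-1}-\sum_{i=2}^m(i-2)!\,e_i\,n^{m-i}\right).$$
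\end{theorem}

The proof of Theorem~\ref{Tsimple} in~\cite{GJV} quotes Hurwitz's formula and a recurrence of Graber
and Pandharipande, which comes from divisor relations on the moduli space of stable maps. Vakil's
proof extends that geometric argument. The proof in~\cite{GJ} is algebraic. It starts from the known
solution for the sphere and verifies the cut-and-join equation for the torus, the final
identities being checked with {\sf Maple}. Both theorems also follow from the formula of Ekedahl,
Lando, Shapiro and Vainshtein~\cite{ELSV} and the values of the Hodge integrals of genus one.

The shortest earlier route to Theorem~\ref{Tsimple} that we know is through the Toda equation for simple
coverings. This was conjectured by Pandharipande~\cite{P}, who gave a geometric proof for $g\le1$,
and proved by Okounkov~\cite{O}; see also~\cite{DYZ}. The theorem follows quickly from that equation,
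and the work lies in the equation itself, which Okounkov obtains from the characters of $\symgp_n$
and the infinite wedge space.

Our method also gives the second conjecture of~\cite{GJV}. This is known from~\cite{ELSV}, and has
been reproved with the infinite wedge space in~\cite{DKOSS}.

\begin{theorem}\label{Tpoly}
For $g\ge0$ and $m\ge1$ with $m+2g>2$, $f_m^{(g)}(\alpha)$ is a symmetric polynomial in the parts of
$\alpha$, and its total degree is $m+3g-3$.
\end{theorem}

\subsection{The method and the organization of the paper}
The cut-and-join equation is hard to solve because it changes the parts of $\alpha$. We replace it by
an equation, Theorem~\ref{Tpde}, that leaves the parts intact. Beyond Hurwitz's encoding of coverings
by permutations, we use only linear algebra, the linear independence of products of power sums, the
exponential formula, Cayley's count of trees and Lagrange's Theorem.

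Several of the ideas have appeared elsewhere. The closest work is that of Buryak~\cite{B}, who showed,
with the Dubrovin--Zhang theory, that linear Hodge integrals satisfy the intermediate long wave
equation. Through~\cite{ELSV} and the string and dilaton equations, his equation corresponds to
our~(\ref{eU}), so we do not claim the equation itself as new. Conjugating the cut-and-join operator
by the Vandermonde determinant is a classical device, and the treatment of Wronskians in
Section~\ref{Spde} is the Darboux transformation, as in Crum~\cite{C} and Matveev~\cite{M}. The
logarithmic form of the series for the torus, and its expansion by Lagrange's Theorem, are
in~\cite{GJ}. What we contribute is the direct passage from transpositions to the equation, and from
the equation to the three theorems.

Section~\ref{Sfact} sets up the generating series, Section~\ref{Sdet} writes it as a determinant, and
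Section~\ref{Spde} derives the differential equation. This is solved for the sphere and the torus in
Section~\ref{Ssolve}, and Theorems~\ref{Tsimple} and~\ref{Ttorus} are read off in
Section~\ref{Sproof}. Section~\ref{Spoly}, on which nothing else depends, proves Theorem~\ref{Tpoly}.

\section{Transitive ordered factorizations}\label{Sfact}
A list $(\sigma_1,\ldots,\sigma_r)$ of transpositions in $\symgp_n$ is {\em transitive} if, regarded as
edges, they form a connected graph on $\{1,\ldots,n\}$, or equivalently if they generate $\symgp_n$.
Multiplication by a transposition either joins two cycles of a permutation or cuts one cycle in two.
When a transitive list is multiplied out, the $n-1$ factors that merge components of the graph are
joins. So there are $n-1+g$ joins for some $g\ge0$. If the product has $m$ cycles, there are then $m-1+g$
cuts, and $r=n+m+2g-2$. Hurwitz's encoding~\cite{H} states that $n!\,\mu_m^{(g)}(\alpha)$ is the number of
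transitive lists of this length with product in $\cC_\alpha$.

For $g=0$ and $m=1$ these lists are the trees on $\{1,\ldots,n\}$ with ordered edges, as
D\'enes~\cite{D} observed. By Cayley's formula there are $n^{n-2}(n-1)!$ of them, so
\begin{equation}\label{etree}
f_1^{(0)}((n))=n^{-2}.
\end{equation}

We work in $\rats[[u,p_1,p_2,\ldots]]$. For $\pi\in\cC_\alpha$ write
$p_\pi=p_\alpha=p_{\alpha_1}\cdots p_{\alpha_m}$, and let
$$\Phi=\sum_{n\ge1,\,r\ge0}\frac{u^r}{n!\,r!}\sum_{(\sigma_1,\ldots,\sigma_r)}p_{\sigma_1\cdots\sigma_r},$$
where the inner sum is over transitive lists in $\symgp_n$. The derivations
$$D=\sum_{k\ge1}kp_k\frac{\partial}{\partial p_k},\qquad E=\sum_{k\ge1}p_k\frac{\partial}{\partial p_k}$$
multiply $p_\alpha$ by $n$ and by $m$, respectively. Thus $e^{cuD}$ is the substitution
$p_k\mapsto e^{cuk}p_k$, and $u^{D+E}$ is the substitution $p_k\mapsto u^{k+1}p_k$.
Put $q_k=k^kp_k/k!$, and let $\co{X}$ denote
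$\partial^mX/\partial q_{\alpha_1}\cdots\partial q_{\alpha_m}$ evaluated at $q_1=q_2=\cdots=0$.
If $\alpha$ has $m_k$ parts equal to $k$, then $n!/|\cC_\alpha|=\prod_kk^{m_k}m_k!$, so~(\ref{escale}) becomes
\begin{equation}\label{eF}
\Phi=\sum_{g\ge0}u^{D+E+2g-2}F_g,\qquad \co{F_g}=f_m^{(g)}(\alpha),
\end{equation}
where $F_g$ is independent of $u$ and has no constant term.

Define a linear operator $W$ by $Wp_\pi=\sum_\sigma p_{\pi\sigma}$, summed over the transpositions
$\sigma\in\symgp_n$. It commutes with $D$. By the exponential formula, $e^\Phi$ is given by the same sum as
$\Phi$, taken over $n\ge0$ and over all lists, transitive or not. Hence
\begin{equation}\label{eZ}
e^\Phi=e^{uW}e^{p_1}.
\end{equation}
This $W$ is the cut-and-join operator~\cite{G}:
\begin{equation}\label{eW}
Wp_\alpha=\sum_{i<j}\alpha_i\alpha_j\,p_{\alpha_i+\alpha_j}\frac{p_\alpha}{p_{\alpha_i}p_{\alpha_j}}
+\sum_i\frac{\alpha_i}2\sum_{a=1}^{\alpha_i-1}p_ap_{\alpha_i-a}\frac{p_\alpha}{p_{\alpha_i}}.
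\end{equation}
Indeed, $\alpha_i\alpha_j$ transpositions join the $i$-th and $j$-th cycles of $\pi$. A transposition
within the $i$-th cycle can be written in exactly two ways as $(y,\pi^ay)$ with $0<a<\alpha_i$, and it cuts
that cycle into cycles of lengths $a$ and $\alpha_i-a$.

\section{The determinantal form of $\Phi$}\label{Sdet}
Fix $N\ge1$ and substitute $p_k=x_1^k+\cdots+x_N^k$. Then $D$ becomes $D_1+\cdots+D_N$, where
$D_i=x_i\partial/\partial x_i$. In each determinant below, the rows are indexed by $i=1,\ldots,N$ and the
columns by $j=0,\ldots,N-1$. Let $\Delta=\det(x_i^j)$ be the Vandermonde determinant, and let
$$h_i=\sum_{k\ge0}e^{uk^2/2}\frac{x_i^k}{k!},\qquad \Omega=\det(D^jh_i),\qquad
\kappa=\frac12\sum_{j=0}^{N-1}j^2.$$

\begin{lemma}\label{Ldet}
$$\Omega=e^{\kappa u}\,\Delta\,\exp\left(e^{(N-1/2)uD}\Phi\right).$$
\end{lemma}
\proof Let $H=\frac12\sum_iD_i^2$. Every monomial of $\Delta$ has exponents $0,\ldots,N-1$, so
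$H\Delta=\kappa\Delta$. The product rule then gives
$H(\Delta p_\alpha)=\Delta\,(\kappa+H+\delta)p_\alpha$, where $\delta$ is the derivation
$$\delta=\sum_i\frac{D_i\Delta}{\Delta}D_i=\sum_{i<l}\frac{x_iD_i-x_lD_l}{x_i-x_l}.$$
By the product rule again, $Hp_\alpha$ is the first sum in~(\ref{eW}) plus $\frac12\sum_i\alpha_i^2p_\alpha$.
Also
$$\delta p_k=k\sum_{i<l}\sum_{a=0}^kx_i^ax_l^{k-a}
=\frac k2\sum_{a=1}^{k-1}p_ap_{k-a}+\left(kN-\frac{k(k+1)}2\right)p_k,$$
so $\delta p_\alpha$ is the second sum in~(\ref{eW}) plus
$\left((N-\frac12)n-\frac12\sum_i\alpha_i^2\right)p_\alpha$. Therefore
$$H(\Delta p_\alpha)=\Delta\,\bigl(\kappa+(N-\tfrac12)D+W\bigr)p_\alpha,$$
the operator on the right being applied before the substitution. By iterating this and
using~(\ref{eZ}), we see that the right hand side of the lemma is $e^{uH}(\Delta e^{p_1})$.

Now $D^je^{x_i}$ is $e^{x_i}$ times a monic polynomial of degree $j$ in $x_i$, so
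$\Delta e^{p_1}=\det(D^je^{x_i})$. The factor $e^{uD_i^2/2}$ of $e^{uH}$ acts on row $i$ alone, where it
replaces $e^{x_i}$ by $h_i$. \qed

\section{A partial differential equation}\label{Spde}
Let $\Phi_\pm=e^{\pm uD/2}\Phi$ and $G=\Phi_+-\Phi_-$.

\begin{theorem}\label{Tpde}
\begin{equation}\label{epde}
\frac{\partial G}{\partial u}=\frac12D^2(\Phi_++\Phi_-)+\frac12(DG)^2.
\end{equation}
\end{theorem}
\proof The $p_\alpha$ with $\alpha\vdash n$ remain linearly independent under the substitution of
Section~\ref{Sdet} when $N\ge n$. It is therefore enough to prove~(\ref{epde}) after that substitution,
for every $N$. We work in the field of fractions of $\rats[[u,x_1,\ldots,x_N]]$.

By Lemma~\ref{Ldet}, $\Omega\neq0$. So there are unique $a_0,\ldots,a_{N-1}$ such that
\begin{equation}\label{erel}
D^Nh_i+\sum_{j=0}^{N-1}a_jD^jh_i=0,\qquad i=1,\ldots,N,
\end{equation}
and every linear relation among the $N+1$ columns $(h_i),\ldots,(D^Nh_i)$ is a multiple of this one.
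The operator $L=\partial/\partial u-\frac12D^2$ annihilates each $D^jh_i$. Applying it to~(\ref{erel})
gives another such relation,
$$\sum_{j=0}^{N-1}\left((La_j)\,D^jh_i-(Da_j)\,D^{j+1}h_i\right)=0.$$
The coefficient of $D^Nh_i$ shows that the multiplier is $-Da_{N-1}$, and the coefficient of $h_i$ then gives
\begin{equation}\label{edarb}
La_0=-a_0\,Da_{N-1}.
\end{equation}

It remains to identify $a_0$ and $a_{N-1}$. When $\Omega$ is differentiated column by column, only the
last column contributes, so Cramer's rule gives
$$a_{N-1}=-\frac{D\Omega}{\Omega},\qquad a_0=(-1)^N\,\frac{\det(D^{j+1}h_i)}{\Omega}.$$
From the series for $h_i$ we have $Dh_i=e^{u/2}x_i\,e^{uD}h_i$. Thus
$D^{j+1}h_i=e^{u/2}x_i\,e^{uD}(D+1)^jh_i$, and column operations give
$\det(D^{j+1}h_i)=e^{Nu/2}x_1\cdots x_N\,e^{uD}\Omega$. Write $\widetilde X=e^{NuD}X$. Since $\Delta$ is
homogeneous of degree $\binom N2$, Lemma~\ref{Ldet} yields
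$$-Da_{N-1}=D^2\widetilde\Phi_-,\qquad a_0=(-1)^Ne^{N^2u/2}\,x_1\cdots x_N\,\exp\widetilde G.$$
So~(\ref{edarb}), divided by $a_0$, reads
$$\frac{N^2}2+ND\widetilde G+e^{NuD}\frac{\partial G}{\partial u}
-\frac12\bigl(N+D\widetilde G\bigr)^2-\frac12D^2\widetilde G=D^2\widetilde\Phi_-.$$
The first two terms cancel when the square is expanded, and applying $e^{-NuD}$ leaves~(\ref{epde}). \qed

We now separate the genera. Since $G=2\sinh(uD/2)\Phi$, it follows from~(\ref{eF}) that
\begin{equation}\label{eG}
G=\sum_{g\ge0}u^{D+E+2g-1}G_g,\qquad G_0=DF_0,\qquad G_1=DF_1+\frac1{24}D^3F_0,
\end{equation}
with each $G_g$ independent of $u$. Let $\frac z2\coth\frac z2=\sum_{k\ge0}b_kz^{2k}$, so $b_0=1$ and
$b_1=\frac1{12}$. The first term on the right of~(\ref{epde}) is
$D^2\cosh(uD/2)\Phi=\sum_{k\ge0}b_ku^{2k-1}D^{2k+1}G$. We compare coefficients of
$u^{n+m+2g-2}p_\alpha$ in~(\ref{epde}) and cancel $DG_g$ from the two sides, to obtain
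\begin{equation}\label{erec}
(E+2g-1)G_g=\sum_{k=1}^gb_kD^{2k+1}G_{g-k}+\frac12\sum_{a=0}^g(DG_a)(DG_{g-a}).
\end{equation}

\section{Determining the series for the sphere and the torus}\label{Ssolve}
Let $v=DG_0=D^2F_0$.

\begin{theorem}\label{Tsolve}
$$v=\sum_{k\ge1}q_ke^{kv}\qquad\mbox{and}\qquad 24F_1=\log(1+Dv)-v.$$
\end{theorem}
\proof Let $\nabla$ be the derivation $E-vD$. Equation~(\ref{erec}) for $g=0$, with $D$ applied to it,
and equation~(\ref{erec}) for $g=1$ are
\begin{equation}\label{e01}
\nabla v=v,\qquad (\nabla+1)G_1=\frac1{12}D^2v.
\end{equation}
Give each $p_k$ degree one. Then $vD$ raises degrees. So if $\nabla X=\lambda X$ for a scalar $\lambda$ and
a series $X\neq0$, then $\lambda$ is the least degree of a term of $X$.

We have $\nabla q_k=(1-kv)q_k$ and $\nabla e^{kv}=kve^{kv}$, so $X=v-\sum_kq_ke^{kv}$ satisfies
$\nabla X=X$. By~(\ref{etree}) the linear part of $v$ is $\sum_kq_k$, so $X$ has no term of degree one.
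Hence $X=0$.

For the second formula, $D$ commutes with $E$, so
$$(\nabla+1)D=D\nabla+(1+Dv)D.$$
Applied to $v$, this gives $\nabla Dv=(1+Dv)Dv$. Thus $\ell=\log(1+Dv)$ satisfies $\nabla\ell=Dv$.
Applied to $\ell$, it then gives $(\nabla+1)D\ell=2D^2v$. By~(\ref{e01}), the series $Y=24G_1-D\ell$
satisfies $\nabla Y=-Y$, so $Y=0$. But $Y=D(24F_1+v-\ell)$ by~(\ref{eG}), and $24F_1+v-\ell$ has no constant
term, so it too is zero. \qed

\section{The proof of Theorems~\ref{Tsimple} and~\ref{Ttorus}}\label{Sproof}
Replace each $p_k$ by $x^kp_k$ in $v$ and $F_1$, so that $D$ becomes $x\partial/\partial x$. Let
$$\phi(t)=\sum_{k\ge1}q_kt^k,\qquad\theta(t)=t\phi'(t),\qquad s=xe^v.$$
By Theorem~\ref{Tsolve}, $v=\phi(s)$. Hence $s=xe^{\phi(s)}$ and $Dv=\theta(s)(1+Dv)$, so
$$Dv=\frac{\theta(s)}{1-\theta(s)},\qquad \log(1+Dv)=-\log(1-\theta(s)).$$
Lagrange's Theorem for $s=xe^{\phi(s)}$ states that, for any power series $A$,
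$$[x^n]\,A(s)=[t^n]\,A(t)\,(1-\theta(t))\,e^{n\phi(t)},$$
where $[x^n]$ extracts the coefficient of $x^n$. For the two series above, $A\cdot(1-\theta)$ is, respectively,
$$\theta\qquad\mbox{and}\qquad-(1-\theta)\log(1-\theta)=\theta-\sum_{i\ge2}\frac{\theta^i}{i(i-1)}.$$
Moreover $\co{e^{y\theta+n\phi}}=t^n\prod_j(y\alpha_j+n)$, so
$\co{\theta^ie^{n\phi}}=i!\,e_i\,n^{m-i}t^n$. Since $e_1=n$, we obtain, on returning to $x=1$,
$$\co{Dv}=n^m,\qquad \co{\log(1+Dv)}=n^m-\sum_{i=2}^m(i-2)!\,e_i\,n^{m-i}.$$
The first of these gives $\co{v}=n^{m-1}$, which is Hurwitz's formula. Theorem~\ref{Ttorus} now follows from
$24F_1=\log(1+Dv)-v$. Theorem~\ref{Tsimple} is the case $\alpha=(1^n)$, in which $m=n$ and
$e_i=\binom ni$. \qed

\section{The proof of Theorem~\ref{Tpoly}}\label{Spoly}
Let $U_g=DG_g$ and $Q_g=\sum_{a=0}^gU_aU_{g-a}$. Applying $D$ to~(\ref{erec}) gives
\begin{equation}\label{eU}
(E+2g-1)U_g=\sum_{k=1}^gb_kD^{2k+1}U_{g-k}+\frac12DQ_g.
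\end{equation}
We allow the parts of $\alpha$ in any order. By Leibniz's rule,
$\co{XY}=\sum\langle X\rangle_\beta\langle Y\rangle_\gamma$, summed over the $2^m$ ways of splitting
$\alpha$ into complementary sublists $\beta$ and $\gamma$. Empty sublists contribute nothing to $\co{Q_g}$,
since no $U_a$ has a constant term.

First, $\co{U_g}$ is a polynomial in $\alpha_1,\ldots,\alpha_m$ of degree exactly $m+3g-1$, whose terms of top
degree have positive coefficients. For $(g,m)=(0,1)$ it is $1$, by~(\ref{etree}). Otherwise
$m+2g-1>0$, and we use~(\ref{eU}) and induction on $m+g$. The $k$-th term on the right has degree at
most $m+3g-k$. The term $k=1$, present if $g\ge1$, and the last term, present if $m\ge2$, each have degree
$m+3g-1$ and positive top coefficients. This proves the claim.

Next, multiply equation~(\ref{eU}) for $U_a$ by $2U_{g-a}$ and sum over $a$. This gives
\begin{eqnarray*}
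(E+2g-2)Q_g&=&\sum_{k=1}^gb_k\sum_{a+a'=g-k}\left(U_aD^{2k+1}U_{a'}+U_{a'}D^{2k+1}U_a\right)\\
&&{}+\frac23D\sum_{a+a'+a''=g}U_aU_{a'}U_{a''},
\end{eqnarray*}
which is the usual conservation of momentum for long wave equations. Apply $\co{\cdot}$. Each term on the
right acquires a factor $n$, or a factor $|\beta|^{2k+1}+|\gamma|^{2k+1}$, where $|\beta|$ is the sum of the parts
of $\beta$. Both are divisible by the polynomial $n=|\beta|+|\gamma|=\alpha_1+\cdots+\alpha_m$. So for
$m+2g>2$, $n$ divides $\co{Q_g}$, and then $n^2$ divides $\co{U_g}$ by~(\ref{eU}).

Finally, let $\frac{z/2}{\sinh(z/2)}=1+\sum_{k\ge1}d_kz^{2k}$. Inverting $G=2\sinh(uD/2)\Phi$ gives
$$n^2f_m^{(g)}(\alpha)=\co{U_g}+\sum_{k=1}^gd_k\,n^{2k}\co{U_{g-k}}.$$
The $k$-th summand is divisible by $n^2$ and has degree at most $m+3g-1-k$. Hence $f_m^{(g)}$ is a polynomial
of degree exactly $m+3g-3$. It is symmetric because its values at positive integers are. \qed

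\end{document}
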